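\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}


\begin{document}

\title{Bargmann type estimates with optimal logarithmic terms for two-dimensional Schr\"{o}dinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the operator $-\Delta-V$ in the plane has at most
$1+\frac{1}{4\pi}\int V\ln\big(\pi(1+|x|^2)^2V/\|V\|_1\big)dx+C\|V\|_1$
non-positive eigenvalues. This bound is linear in the coupling constant, and its logarithmic terms are optimal. It allows us to find all admissible values of the two logarithmic constants in the Khuri-Martin-Wu inequality. The values conjectured by Chadan, Khuri, Martin and Wu are not admissible, so their conjecture is false. In the proof, the fixed killing potential of Molchanov and Vainberg is replaced by a finite rank annihilation adapted to $V$. This reduces the counting problem to Moser's inequality for a single function, with no loss in the leading constant. Closed surfaces and the lattice $Z^2$ are treated as well.
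\end{abstract}

\section{Introduction}

Denote by $N_0(V)$ the number of non-positive eigenvalues of the operator
$$
H=-\Delta-V(x),\quad V\geq 0,\quad x\in R^2.
$$
More precisely, $N_0(V)$ is the supremum of the dimensions of the subspaces of $H^1\cap L^2(Vdx)$ on which $\int|\nabla u|^2dx\leq\int Vu^2dx$. We use the analogous definition on surfaces and on the lattice. All functions are real. We write $\|V\|_1=\int Vdx$, $\langle x\rangle=2+|x|$ and $\ln_+=\max(\ln,0)$.

The Cwikel-Lieb-Rozenblum (CLR) estimate fails in the plane because the Brownian motion is recurrent. Molchanov and Vainberg \cite{mv} overcame this by adding a small compactly supported killing potential $q$ to the unperturbed operator $H_0$. Their main theorem states that, for a wide class of Markov generators $-H_0$,
\begin{equation}\label{mvgen}
N_0(V)\leq 1+\frac{1}{c_1(\sigma)}\int V(x)\int_{\sigma/V(x)}^\infty p_1(t,x,x)\,dt\,\mu(dx),
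\end{equation}
where $p_1$ is the heat kernel of $H_0+q$. For the Laplacian in $R^2$ they deduced the Bargmann type estimate
\begin{equation}\label{mv2}
N_0(V)\leq 1+C\Big(\int_{V>1}V\ln V\,dx+\int V\ln\langle x\rangle\,dx\Big).
\end{equation}
The constant here is unspecified, and the bound for $N_0(\alpha V)$ grows as $\alpha\ln\alpha$ instead of $\alpha$. Bounds of the correct order $\alpha$ are due to Solomyak \cite{sol} and to later authors \cite{gn,ls,sh,fl}. They do not give the optimal constants.

The question of the constants goes back to two conjectures. Let $V^*$ be the non-increasing spherical rearrangement of $V$. Khuri, Martin and Wu \cite{kmw} conjectured that
\begin{equation}\label{kmw}
N_0(V)\leq 1+c_1\int V^*\ln_+\frac{1}{|x|}\,dx+c_2\int V\ln_+|x|\,dx+c_3\|V\|_1 .
\end{equation}
Chadan, Khuri, Martin and Wu \cite[formula (45)]{ckmw} conjectured the more precise inequality
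\begin{equation}\label{ckmw}
N_0(V)\leq 1+d_1\int V^*\ln_+\frac{1}{|x|}\,dx+d_2\int V\ln|x|\,dx+d_3\|V\|_1
\end{equation}
with
\begin{equation}\label{ddd}
d_1=\frac1\pi,\qquad d_2=\frac{1}{2\pi},\qquad d_3=\frac{1}{\pi\sqrt3},
\end{equation}
and proved it for central potentials. (Both right-hand sides are taken to be infinite if the integral with $V^*$ diverges.) Special cases of (\ref{kmw}) were obtained in \cite{mv}. Shargorodsky \cite{sh} proved (\ref{kmw}) with unspecified constants. He asked for the best constants and left (\ref{ckmw}), (\ref{ddd}) open.

Our main result is the following form of (\ref{mv2}).

\begin{theorem}\label{t1}
There is an absolute constant $C$ such that, for each $V\geq0$ with $0<\|V\|_1<\infty$ and each $r_0>0$,
\begin{equation}\label{main}
N_0(V)\leq 1+\frac{1}{4\pi}\int_{R^2}V\ln\frac{\pi(r_0^2+|x|^2)^2\,V}{r_0^2\,\|V\|_1}\,dx+C\|V\|_1 .
\end{equation}
In particular, with another absolute constant $C$,
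\begin{equation}\label{rough}
N_0(V)\leq 1+\frac{1}{4\pi}\int V\ln_+\frac{V}{\|V\|_1}\,dx+\frac1\pi\int V\ln\langle x\rangle\,dx+C\|V\|_1 .
\end{equation}
Neither $\frac1{4\pi}$ nor $\frac1\pi$ can be decreased in (\ref{rough}), even if $1$ and $C$ are replaced by larger constants.
\end{theorem}

\textbf{Remark 1.} The integral in (\ref{main}) is $\|V\|_1$ times the relative entropy of two probability densities. Thus it is well defined, non-negative, and linear in the coupling constant. Estimate (\ref{rough}) implies (\ref{mv2}), since $\frac1{4\pi}\|V\|_1\ln\frac{1}{\|V\|_1}<\frac12$ and $N_0$ is an integer.

Theorem \ref{t1} and the examples showing its sharpness determine the logarithmic constants in both conjectures.

\begin{theorem}\label{t2}
I. Inequality (\ref{kmw}) holds for some $c_3$ and all integrable $V\geq0$ if and only if
$$
c_1\geq\frac{1}{2\pi}\quad\text{and}\quad c_2\geq\frac1\pi .
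$$

II. Inequality (\ref{ckmw}) holds for some $d_3$ and all integrable $V\geq0$ if and only if
$$
d_1-d_2\geq\frac{1}{2\pi}\quad\text{and}\quad d_2\geq\frac1\pi .
$$
In particular, conjecture (\ref{ckmw}), (\ref{ddd}) is false, and no change of $d_3$ can repair it.
\end{theorem}

\textbf{Remark 2.} The coefficient of $\ln|x|$ is twice as large as for central potentials. The reason is that a distant ring is separated from the origin by one logarithmic resistance, while a distant well is separated from it by two: one around the origin and one around the well.

\textbf{Remark 3.} We do not find the best constant $C$ in the term without logarithms. In particular, we do not know whether $d_3$ can keep the value (\ref{ddd}) once $d_1$ and $d_2$ are corrected. We sharpen (\ref{mvgen}) only for two-dimensional operators, not for general generators. The refined estimates in \cite{mv,sol,gn,ls,sh} are finite for some slowly decaying potentials for which (\ref{main}) is infinite, so Theorem \ref{t1} does not replace them in that respect.

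The plan of the paper is as follows. Section 2 contains the main step. For a given potential on a closed surface we construct a non-negative perturbation of rank $k+1$ which removes all the non-positive eigenvalues. With it come $k$ disjoint pieces of the potential, each of which creates a bound state in a ball, up to an error proportional to its mass. The balls have bounded total area. The selection is a stopping time argument in the tradition of Fefferman and Phong \cite{fef} and of the coverings in \cite{sol}. The new point is that neither the number of pieces nor the binding threshold is changed by a constant factor.

In section 3 we apply Moser's inequality to each piece. (For its use in the case of one bound state see \cite{dehl}. Its extensions to orthonormal systems, which we do not need, are studied in \cite{ann,nt}.) This gives the next theorem.

\begin{theorem}\label{t3}
Let $X$ be a closed connected smooth Riemannian surface of area $|X|$. There is a constant $C=C(X)$ such that, for each $V\geq0$ with $0<\|V\|_1<\infty$,
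\begin{equation}\label{surf}
N_0(V)\leq 1+\frac{1}{4\pi}\int_XV\ln\frac{|X|\,V}{\|V\|_1}\,dx+C\|V\|_1 .
\end{equation}
The coefficient $\frac1{4\pi}$ is optimal for every $X$.
\end{theorem}

In section 4 we pass from the sphere to the plane and obtain the upper bounds in Theorems \ref{t1} and \ref{t2}. Section 5 carries (\ref{main}) over to $Z^2$. Section 6 contains the examples which prove all the statements on optimality. It can be read independently of the rest.

\section{Annihilation adapted to the potential}

Let $X$ be as in Theorem \ref{t3}. We denote the distance by $d(x,y)$, open balls by $B(x,r)$, and the mean value of $f$ over a set $F$ by $f_F$. If $B$ is a ball, $2B$ is the concentric ball of twice the radius. In this section and the next one, $C$ and $c$ are positive constants which depend only on $X$.

Fix $r_X>0$ so small that each ball of radius $r_X$ has the following two properties. Its normal coordinates are bi-Lipschitz with constant $2$, and it lies in one of finitely many isothermal charts whose conformal factors are bounded above and below. Then $|B(x,r)|\asymp r^2$ for $r\leq r_X$.

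Let $V\geq0$ be bounded. For a measurable subset $S$ of a ball $T$ put
$$
m(S)=\int_SVdx,\qquad
\kappa(S,T)=\max\Big\{\int_SVf^2dx:~f\in H^1_0(T),~\|\nabla f\|_2=1\Big\}.
$$
Given a constant $\Lambda>0$, we call the pair $(S,T)$ \textit{critical} if
$$
\kappa(S,T)+\Lambda m(S)\geq1 .
$$
A non-critical pair remains non-critical when $S$ and $T$ are made smaller.

\begin{theorem}\label{tann}
There is $\Lambda=\Lambda(X)$ with the following property. For each bounded $V\geq0$ one can find $k\geq0$ balls $T_1,\dots,T_k$ of radii less than $r_X$ and sets $S_j,E_j\subset T_j$ such that

1) the pairs $(S_j,T_j)$ are critical, and the sets $S_j$ are pairwise disjoint;

2) the sets $E_j$ are pairwise disjoint, and $|E_j|\geq|T_j|/2$;

3) with $E_0=X$, each non-zero $f\in H^1(X)$ satisfies
\begin{equation}\label{aform}
\int_XVf^2dx<\mathfrak a[f]:=\int_X|\nabla f|^2dx+\sum_{j=0}^k(f_{E_j})^2 .
\end{equation}
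In particular, $N_0(V)\leq k+1$.
\end{theorem}

We describe the construction first and then prove five lemmas. The value of $\Lambda$ is arbitrary until the end of the section. The constants $C,c$ do not depend on $\Lambda$ or on $V$.

\textbf{The construction.} Put $t_i=2^{-i}r_X/100$, $i\geq0$, and let $Y_i$ be a maximal $t_i$-separated subset of $X$. The balls $B(z,t_i)$, $z\in Y_i$, will be called \textit{cells of level} $i$. They cover $X$, and each point belongs to at most $C$ doubled cells of a given level. For a ball $T$ of radius $r\le r_X$ we have $\kappa(T,T)+\Lambda m(T)\leq C(1+\Lambda)\|V\|_\infty r^2$. Hence we can fix $I\geq1$ such that $(2B,2B)$ is non-critical for every cell $B$ of level $I$.

We go through the levels $i=I,I-1,\dots,1$, from small cells to large ones, and within each level through the points $z\in Y_i$ in any order. Along the way we \textit{mark} some cells and \textit{select} some balls. Let $U$ be the union of the cells marked so far and $A$ the union of the balls selected so far. Initially both are empty. At the step $(i,z)$ we take
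$$
T=B(z,5t_i),\qquad S=T\setminus U,
$$
and act as follows.
\begin{itemize}
\item If $(S,T)$ is not critical, we do nothing.
\item If $(S,T)$ is critical, we mark all the cells of level $i$ which meet $T$. If in addition $|T\cap A|\leq|T|/2$, we select $T$ as the next ball $T_j$, and we put $S_j=S$, $E_j=T\setminus A$.
\end{itemize}
After the last step we mark all the cells of level $0$.

A selected ball is contained in both $U$ and $A$ at all later steps. This gives statements 1) and 2) of the theorem. At each moment $A$ is the disjoint union of the sets $E_j$, $j\geq1$, defined so far. We denote the radius of $T_j$ by $r_j$.

\begin{lemma}\label{lgeom}
Let $B=B(z,t)$ be a marked cell of level $i$.

(a) Let $P_B$ be the set obtained from $2B$ by removing all the marked cells of smaller radii. Then the pair $(P_B,2B)$ is not critical.

(b) If $i\geq1$, there is a set $F\subset B(z,21t)$ with $|F|\geq ct^2$ which is a union of sets $E_j$, $j\geq1$, with $r_j\leq5t$.
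\end{lemma}
\textbf{Proof.} (a) For $i=I$ this follows from the choice of $I$. For $i<I$ take $z'\in Y_{i+1}$ with $d(z,z')<t/2$. Then $2B\subset T'=B(z',5t_{i+1})$. If the pair tested at the step $(i+1,z')$ was not critical, then its set $S$ contains $P_B$, and we are done. If it was critical, then $T'$ is covered by marked cells of level $i+1$, and $P_B$ is empty.

(b) The cell $B$ was marked at a step whose ball $T$ has radius $5t$ and meets $B$. Immediately after that step $|T\cap A|\geq|T|/2$, whether $T$ was selected or not. Let $F$ be the union of those $E_j$, $j\geq1$, which were defined by then and meet $T$. They have $r_j\leq 5t$, so their diameters are at most $10t$. Hence $F\subset B(z,21t)$, and $|F|\geq|T|/2$.
\qed

Let $\ell(x)$ be the smallest radius of a marked cell $B$ such that $x\in2B$. Put
$$
W(x)=\ell(x)^{-2},\qquad \mathfrak b[f]=\int_X(|\nabla f|^2+Wf^2)\,dx .
$$
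The function $W$ is bounded, and
\begin{equation}\label{wlow}
W\geq t_0^{-2}~\text{ on } X,\qquad W\geq r_j^{-2}~\text{ on } T_j .
\end{equation}
The proof of the next lemma uses pointwise Hardy inequalities and Hedberg's argument, see \cite{haj,hed}.

\begin{lemma}\label{lhardy}
For each $f\in H^1(X)$,
$$
\int Wf^2dx\leq C\,\mathfrak a[f],\qquad \int Wf^6dx\leq C\,\mathfrak b[f]^3 .
$$
\end{lemma}
\textbf{Proof.} We may assume that $f$ is smooth. Integration along the geodesics issuing from $y$ gives the standard estimate
\begin{equation}\label{riesz}
|f(y)-f_F|\leq\frac{Cr^2}{|F|}\int_{B(y,r)}\frac{|\nabla f(x)|}{d(x,y)}\,dx,\qquad F\subset B(y,r),~~r\leq r_X .
\end{equation}
Let $M$ be the Hardy-Littlewood maximal operator, which is bounded in $L^2(X)$. For $G\geq0$ and $\rho\leq r_X$,
\begin{equation}\label{ring}
\int_{\rho/2\leq d(x,y)<\rho}\frac{G(x)}{d(x,y)}\,dx\leq C\min\big(\rho\,MG(y),\,\|G\|_2\big).
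\end{equation}

We prove the first inequality. The integral over the set $\{\ell=t_0\}$ is at most $C\mathfrak a[f]$ by the Poincar\'{e} inequality, since $\mathfrak a$ contains the term $(f_X)^2$. Let $\ell(y)=t<t_0$. Then $y\in2B$ for a marked cell $B$ of radius $t$, and the set $F$ from Lemma \ref{lgeom}(b) lies in $B(y,23t)$. Put
$$
g=\sum_{j=1}^k r_j^{-1}|f_{E_j}|\,1_{E_j},\qquad\text{so that}\qquad \|g\|_2^2\leq C\sum_{j=1}^k(f_{E_j})^2 .
$$
Since $F$ is a disjoint union of sets $E_j$ with $r_j\leq5t$, we have $|f_F|\leq5t\,g_F\leq Ct\,Mg(y)$. Now (\ref{riesz}) and (\ref{ring}), summed over dyadic rings, give
$$
|f(y)|\leq C\ell(y)\big(Mg(y)+M|\nabla f|(y)\big).
$$
The first inequality follows from the boundedness of $M$.

For the second one, put $G=|\nabla f|+\sqrt W|f|$. Let $\ell(y)=t$ and $y\in2B$, where $B$ is a marked cell of radius $t$. Then $2B\subset B(y,4t)$ and $W\geq t^{-2}$ on $2B$. Thus $|f_{2B}|\leq Ct^{-1}\int_{2B}Gdx$, and (\ref{riesz}) with $F=2B$ gives
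$$
|f(y)|\leq C\int_{B(y,4t)}\frac{G(x)}{d(x,y)}\,dx .
$$
We estimate the minimum in (\ref{ring}) by $(\rho MG(y))^{1/3}\|G\|_2^{2/3}$ and sum over $\rho=4t,2t,t,\dots$. This yields $|f(y)|\leq C(tMG(y))^{1/3}\|G\|_2^{2/3}$, that is, $Wf^6\leq C(MG)^2\|G\|_2^4$. It remains to integrate and to note that $\|G\|_2^2\leq2\mathfrak b[f]$.
\qed

The next lemma is proved by Stampacchia's truncation method.

\begin{lemma}\label{lgreen}
If $\sigma\in L^2(X)$ and $u=(-\Delta+W)^{-1}\sigma$, then $\int Wu^2dx\leq C\|\sigma\|_1^2$.
\end{lemma}
\textbf{Proof.} We may assume that $\|\sigma\|_1=1$. Let $\phi$ be the odd function equal to $\min(s,s^{1/3})$ for $s\geq0$, and let $\Phi(s)=\int_0^s\phi'(\tau)^2d\tau$. Then $|\Phi|\leq4/3$, and $\phi(s)^2\leq s\Phi(s)$ by the Cauchy-Schwarz inequality. Testing the equation with $\Phi(u)$, we obtain
$$
\mathfrak b[\phi(u)]\leq\int\big(\Phi'(u)|\nabla u|^2+Wu\Phi(u)\big)dx=\int\sigma\Phi(u)\,dx\leq\frac43 .
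$$
Since $u^2\leq\phi(u)^2+\phi(u)^6$, the claim follows from the second inequality of Lemma \ref{lhardy}.
\qed

Let $B_1,\dots,B_n$ be all the marked cells, numbered so that their radii do not decrease. We write $P_a$ for $P_{B_a}$.

\begin{lemma}\label{lpart}
There are functions $\chi_a\in C_0^\infty(2B_a)$, $1\leq a\leq n$, such that $\chi_a=0$ outside $P_a$ and
$$
\sum_a\chi_a^2=1,\qquad\sum_a|\nabla\chi_a|^2\leq CW,\qquad\sum_a|\Delta\chi_a|^2\leq CW^2 .
$$
\end{lemma}
\textbf{Proof.} If $B_a$ has radius $t$, choose $\alpha_a\in C_0^\infty(2B_a)$ such that $\alpha_a=\pi/2$ on $B_a$, $|\nabla\alpha_a|\leq C/t$ and $|\Delta\alpha_a|\leq C/t^2$. Put
$$
\chi_a=\sin\alpha_a\prod_{b<a}\cos\alpha_b .
$$
This function vanishes on each $B_b$ with $b<a$, and hence outside $P_a$. The marked cells cover $X$, so $\sum\chi_a^2=1-\prod\cos^2\alpha_b=1$.

Let $e_1,\dots,e_{n+1}$ be the standard basis of $R^{n+1}$. Let $R_a(\alpha)$ be the rotation in the plane of $e_a$ and $e_{n+1}$ which takes $e_{n+1}$ to $e_{n+1}\cos\alpha+e_a\sin\alpha$. Then
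$$
(\chi_1,\dots,\chi_n,0)=R_n(\alpha_n)\cdots R_1(\alpha_1)\,e_{n+1}.
$$
All the first and second partial derivatives of the right-hand side with respect to the angles have norm at most one. Therefore
$$
\Big(\sum|\nabla\chi_a|^2\Big)^{1/2}\leq\sum|\nabla\alpha_a|,\qquad
\Big(\sum|\Delta\chi_a|^2\Big)^{1/2}\leq\sum|\Delta\alpha_a|+\Big(\sum|\nabla\alpha_a|\Big)^2 .
$$
Only cells of radii at least $\ell(x)$ contribute to these sums at a point $x$, and at most $C$ cells of each level do so. Summing geometric series, we get $\sum|\nabla\alpha_a|\leq C/\ell$ and $\sum|\Delta\alpha_a|\leq C/\ell^2$.
\qed

The last lemma bounds the localization error in terms of $L^1$ norms only. This is why the correction $\Lambda m(S)$ in the definition of a critical pair is enough. Note that $\mathfrak a$ is equivalent to the square of the norm in $H^1(X)$. We write $\mathfrak a(\cdot,\cdot)$ for the corresponding bilinear form.

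\begin{lemma}\label{lkey}
Let $\sigma\in L^2(X)$, and let $v\in H^1(X)$ satisfy $\mathfrak a(v,f)=\int\sigma fdx$ for all $f\in H^1(X)$. Then
$$
\int Wv^2dx\leq C\sum_a\|\chi_a\sigma\|_1^2 .
$$
\end{lemma}
\textbf{Proof.} Put $J=\int Wv^2dx$, and define $h\in H^1(X)$ by $\mathfrak a(h,f)=\int Wvfdx$ for all $f\in H^1(X)$. By Lemma \ref{lhardy}, $\mathfrak a[h]=\int Wvh\,dx\leq C(J\mathfrak a[h])^{1/2}$. Hence $\mathfrak a[h]\leq CJ$, and by the same lemma $\mathfrak b[h]\leq CJ$. The function $h$ belongs to $H^2(X)$ and satisfies
$$
(-\Delta+W)h=\Psi,\qquad \Psi=Wv+Wh-\sum_{j=0}^k\frac{h_{E_j}}{|E_j|}\,1_{E_j}.
$$
The sets $E_j$, $j\geq1$, are disjoint and $|E_j|\geq cr_j^2$. Together with (\ref{wlow}) this gives
$$
\int\frac{\Psi^2}{W}\,dx\leq C\Big(J+\int Wh^2dx+\sum_{j=0}^k(h_{E_j})^2\Big)\leq CJ .
$$
Now consider
$$
\Psi_a=(-\Delta+W)(\chi_ah)=\chi_a\Psi-2\nabla\chi_a\cdot\nabla h-h\Delta\chi_a .
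$$
By Lemma \ref{lpart},
$$
\sum_a\int\frac{\Psi_a^2}{W}\,dx\leq C\Big(\int\frac{\Psi^2}{W}\,dx+\mathfrak b[h]\Big)\leq CJ .
$$
Let $u_a=(-\Delta+W)^{-1}(\chi_a\sigma)$. Then
$$
J=\mathfrak a(h,v)=\int\sigma h\,dx=\sum_a\int(\chi_a\sigma)(\chi_ah)\,dx=\sum_a\int u_a\Psi_a\,dx .
$$
The Cauchy-Schwarz inequality gives $J\leq CJ^{1/2}\big(\sum_a\int Wu_a^2dx\big)^{1/2}$, and Lemma \ref{lgreen} finishes the proof.
\qed

\textbf{Proof of Theorem \ref{tann}.} It remains to prove 3) for a suitable $\Lambda$. The embedding of $H^1(X)$ into $L^2(X)$ is compact, so the ratio $\int Vf^2dx/\mathfrak a[f]$ attains its maximum $\mu$ at some function $v$. Suppose that $\mu\geq1$. Then $v$ satisfies the assumption of Lemma \ref{lkey} with $\sigma=Vv/\mu$, and
$$
\|\nabla v\|_2^2\leq\mathfrak a[v]\leq\int Vv^2dx .
$$
Put $m_a=m(P_a)$ and $I_a=\int V\chi_a^2v^2dx$. Since $\chi_a$ vanishes outside $P_a$, we have $\|\chi_a\sigma\|_1^2\leq m_aI_a$. Hence Lemmas \ref{lpart} and \ref{lkey} give
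\begin{equation}\label{err}
\int v^2\sum_a|\nabla\chi_a|^2dx\leq C_0\sum_am_aI_a ,
\end{equation}
where $C_0$ depends only on $X$.

By Lemma \ref{lgeom}(a), $I_a\leq(1-\Lambda m_a)\|\nabla(\chi_av)\|_2^2$, and therefore
$$
(1+\Lambda m_a)I_a\leq\|\nabla(\chi_av)\|_2^2 .
$$
We sum these inequalities and use (\ref{err}) together with the IMS localization formula $\sum|\nabla(\chi_av)|^2=|\nabla v|^2+v^2\sum|\nabla\chi_a|^2$. The result is
$$
\int Vv^2dx+\Lambda\sum_am_aI_a\leq\int Vv^2dx+C_0\sum_am_aI_a .
$$
Since $\sum I_a=\int Vv^2dx>0$, some $I_a$ is positive, and then so is $m_a$. Thus $\Lambda\leq C_0$. Consequently, for $\Lambda=C_0+1$ we must have $\mu<1$, which is (\ref{aform}).

Finally, any subspace of dimension greater than $k+1$ contains a non-zero function with $f_{E_0}=\dots=f_{E_k}=0$. For this function $\int Vf^2dx<\|\nabla f\|_2^2$. Hence $N_0(V)\leq k+1$.
\qed

\section{Operators on closed surfaces}

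We use Moser's inequality \cite{mos}: there is an absolute constant $C_M$ such that, for each bounded domain $\Omega\subset R^2$,
$$
\int_\Omega e^{4\pi f^2}dx\leq C_M|\Omega|\qquad\text{if}\quad f\in H_0^1(\Omega),~~\|\nabla f\|_2\leq1 .
$$
The Dirichlet integral is conformally invariant. So the same inequality, with the same exponent $4\pi$ and a constant $C(X)$, holds in each ball of $X$ of radius less than $r_X$.

\textbf{Proof of estimate (\ref{surf}).} Let $V$ be bounded, and apply Theorem \ref{tann}. Let $f_j$ be a maximizer in the definition of $\kappa(S_j,T_j)$, and put
$$
g=4\pi\sum_{j=1}^kf_j^2\,1_{S_j}.
$$
The pairs $(S_j,T_j)$ are critical and the sets $S_j$ are disjoint. Hence
\begin{equation}\label{kk}
N_0(V)-1\leq k\leq\frac{1}{4\pi}\int_XVg\,dx+\Lambda\|V\|_1 .
\end{equation}
Statement 2) of Theorem \ref{tann} gives $\sum|T_j|\leq2|X|$. Thus, by Moser's inequality,
$$
\int_Xe^gdx\leq|X|+\sum_j\int_{T_j}e^{4\pi f_j^2}dx\leq C|X| .
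$$
Jensen's inequality for the probability measure $Vdx/\|V\|_1$ gives
$$
\int_XVg\,dx-\int_XV\ln\frac{|X|\,V}{\|V\|_1}\,dx\leq\|V\|_1\ln\Big(\frac{1}{|X|}\int_Xe^gdx\Big)\leq C\|V\|_1 .
$$
Together with (\ref{kk}), this proves (\ref{surf}) for bounded potentials.

In the general case, let $L$ be a finite-dimensional subspace as in the definition of $N_0(V)$. Then $\int Vu^2dx>0$ for each non-zero $u\in L$. Indeed, otherwise $u$ would be constant and $V$ would vanish. Fix $\lambda>1$. The form $\|\nabla u\|_2^2-\lambda\int Vu^2dx$ is negative definite on $L$. It remains so when $V$ is replaced by $V_s=\min(V,s)$ with large $s$. Hence $\dim L\leq N_0(\lambda V_s)$. We apply (\ref{surf}) to $\lambda V_s$, and let $s\to\infty$ and then $\lambda\to1$. The right-hand sides converge, because $V_s\ln V_s$ increases with $s$ for $s\geq1$ and is bounded from below.
\qed

\textbf{Remark.} On the unit sphere the potential $V=2$ has $N_0(V)=4$ and zero entropy. So $C\geq\frac{3}{8\pi}$ in (\ref{surf}) in this case, which exceeds the quasi-classical constant $\frac1{4\pi}$.

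\section{The operator in the plane}

\textbf{Proof of estimates (\ref{main}) and (\ref{rough}).} The substitution $V(x)\to r_0^2V(r_0x)$ preserves $N_0$ and $\|V\|_1$, so we may take $r_0=1$. The stereographic projection identifies the plane with the punctured unit sphere, whose area element is $4(1+|x|^2)^{-2}dx$. It preserves the Dirichlet integral. Since $C_0^\infty(R^2)$ is dense in $H^1(R^2)$, it embeds $H^1(R^2)$ into $H^1(S^2)$.

Consider the potential $\widetilde V=\frac14(1+|x|^2)^2V$ on the sphere. The measure with density $\widetilde V$ on the sphere corresponds to $Vdx$. Hence $N_0(V)\leq N_0(\widetilde V)$ and $\|\widetilde V\|_1=\|V\|_1$. Estimate (\ref{surf}) for $\widetilde V$, with $|X|=4\pi$, is exactly (\ref{main}). Estimate (\ref{rough}) follows because $(1+|x|^2)^2\leq\langle x\rangle^4$.
\qed

\textbf{Proof of the sufficiency in Theorem \ref{t2}.} We may assume that $\|V\|_1>0$. As in \cite{mv,sh}, we use the Chebyshev inequality $\pi|x|^2V^*(x)\leq\|V\|_1$. It gives
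\begin{equation}\label{cheb}
\int V\ln_+\frac{\pi V}{\|V\|_1}\,dx=\int V^*\ln_+\frac{\pi V^*}{\|V\|_1}\,dx\leq2\int V^*\ln_+\frac1{|x|}\,dx .
\end{equation}
Also, $\ln\big((1+|x|^2)^2\big)\leq4\ln_+|x|+\ln4$. Thus (\ref{main}) with $r_0=1$ implies (\ref{kmw}) with
$$
c_1=\frac1{2\pi},\qquad c_2=\frac1\pi,\qquad c_3=C+\frac{\ln4}{4\pi},
$$
and hence with all larger constants.

By the Hardy-Littlewood rearrangement inequality,
$$
\int V\ln|x|\,dx\geq\int V\ln_+|x|\,dx-\int V^*\ln_+\frac1{|x|}\,dx .
$$
So for $d_2\geq0$ inequality (\ref{ckmw}) follows from (\ref{kmw}) with $c_1=d_1-d_2$, $c_2=d_2$ and $c_3=d_3$.
\qed

\section{The operator on the lattice}

Let $\Delta$ be the nearest neighbor Laplacian on $Z^2$ and $\|V\|_1=\sum V(x)$. In this case (\ref{mvgen}) leads to
$$
N_0(V)\leq1+\frac1\pi\sum V(x)\ln\langle x\rangle+C\|V\|_1,
$$
see \cite[sections 6 and 7]{mv}. Estimates of a different type can be found in \cite{rs}.

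\begin{theorem}\label{tlat}
There is an absolute constant $C$ such that, for each $V\geq0$ on $Z^2$ with $0<\|V\|_1<\infty$ and each $r_0\geq1$,
\begin{equation}\label{lat}
N_0(V)\leq1+\frac1{4\pi}\sum_{x\in Z^2}V(x)\ln\frac{(r_0^2+|x|^2)^2\,V(x)}{r_0^2\,\|V\|_1}+C\|V\|_1 .
\end{equation}
\end{theorem}

\textbf{Remark.} With $r_0=1$, this improves the preceding bound by the entropy $\frac1{4\pi}\sum V\ln(\|V\|_1/V)$, up to the value of $C$.

\textbf{Proof.} Let $0<\varepsilon<1/2$, and let $\varphi$ be the uniform probability density on the disk $|x|<\varepsilon$. Put
$$
\omega(\xi)=4\sin^2\frac{\xi_1}2+4\sin^2\frac{\xi_2}2,\qquad
s(\xi)=\sum_{n\in Z^2}\frac{\widehat\varphi(\xi+2\pi n)^2}{|\xi+2\pi n|^2},
$$
where $\widehat\varphi(\xi)=\int e^{-i\xi x}\varphi\,dx$. The function $\omega^{-1}-|\xi|^{-2}$ is bounded on $Q=[-\pi,\pi]^2$. The term of $s$ with $n=0$ is at least $|\xi|^{-2}-1$. The sum of the other terms tends to infinity uniformly on $Q$ as $\varepsilon\to0$, because $\widehat\varphi\to1$ locally uniformly and $\sum_{n\neq0}|n|^{-2}=\infty$. So we can fix $\varepsilon$ such that $s\geq1/\omega$.

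Given $\psi\in l^2(Z^2)$, put $\widehat\psi(\xi)=\sum\psi(n)e^{-in\xi}$ and define a function $u$ on $R^2$ by
$$
\widehat u(\xi)=\frac{\widehat\psi(\xi)\,\widehat\varphi(\xi)}{|\xi|^2s(\xi)} .
$$
Splitting $R^2$ into translates of $Q$, we find that $\int\varphi(x-n)u(x)dx=\psi(n)$ for all $n\in Z^2$, and that
$$
\|\nabla u\|_2^2=\frac1{(2\pi)^2}\int_Q\frac{|\widehat\psi|^2}{s}\,d\xi\leq\frac1{(2\pi)^2}\int_Q\omega|\widehat\psi|^2d\xi=(-\Delta\psi,\psi).
$$
Moreover, $|\widehat u|\leq|\widehat\psi|$ on $Q$, so $u\in H^1(R^2)$.

Let $\widetilde V(x)=\sum V(n)\varphi(x-n)$. By the Cauchy-Schwarz inequality, $\int\widetilde Vu^2dx\geq\sum V(n)\psi(n)^2$. The map $\psi\to u$ is linear and injective, and therefore $N_0(V)\leq N_0(\widetilde V)$. We have $\|\widetilde V\|_1=\|V\|_1$. On the disk $|x-n|<\varepsilon$ we have $\widetilde V=V(n)/(\pi\varepsilon^2)$ and $r_0^2+|x|^2\leq2(r_0^2+|n|^2)$. Thus (\ref{main}) for $\widetilde V$ implies (\ref{lat}).
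\qed

\section{Estimates from below}

Two families of potentials show that the constants found above are optimal. The second family contains the counterexamples to (\ref{ckmw}), (\ref{ddd}).

\begin{proposition}\label{pex}
For each $n\geq1$ and $\delta>0$ there are bounded compactly supported potentials $V_1,V_2\geq0$ in $R^2$ with $N_0(V_i)\geq n$ and $\|V_i\|_1\leq\delta$ such that

(a) $V_1$ is central and non-increasing, it vanishes for $|x|\geq1$, and
$$
\Big|\int V_1\ln\frac1{|x|}\,dx-2\pi n\Big|\leq\delta ;
$$

(b) $V_2\leq\delta$, it vanishes for $|x|\leq1$, and
$$
\Big|\int V_2\ln|x|\,dx-\pi n\Big|\leq\delta .
$$
\end{proposition}
\textbf{Proof.} Each potential will be a sum of $n$ wells $U$. Each well comes with a Lipschitz test function $f$ such that $\|\nabla f\|_2^2<\int Uf^2dx$, and different test functions live in disjoint annuli. This guarantees that $N_0\geq n$. Fix a small $\eta>0$.

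(a) Let $0<\varepsilon<\rho<1$. Let $U$ be constant on the disk $|x|<\varepsilon$ and zero outside it, with total mass $m=2\pi(1+\eta)/\ln\frac1\varepsilon$. Then
$$
\int U\ln\frac1{|x|}\,dx=2\pi(1+\eta)+\frac m2 .
$$
The function $f=\min\big(1,\ln_+(\rho/|x|)/\ln(\rho/\varepsilon)\big)$ satisfies
$$
\|\nabla f\|_2^2=\frac{2\pi}{\ln(\rho/\varepsilon)}<m=\int Uf^2dx
$$
if $\varepsilon$ is small. We also take $\varepsilon$ so small that $m\leq\eta$. A point has zero capacity, so we can cut $f$ off to make it vanish in some disk $|x|<\rho'$ and keep the strict inequality. We repeat the construction with $\rho'$ in place of $\rho$, until there are $n$ wells. If $\eta$ is small enough, their sum has all the properties of $V_1$.

(b) Let $\rho\geq1$, and take a point $y$ with $|y|=D>2\rho$. Let $U$ be constant on the disk $|x-y|<1$ and zero outside it, with total mass $m=\pi(1+\eta)/\ln D$. By the mean value property,
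$$
\int U\ln|x|\,dx=m\ln D=\pi(1+\eta).
$$
Put $f=\frac12(f_1+f_2)$, where
$$
f_1(x)=\min\Big(1,\ \frac{1}{\ln(D/2)}\ln_+\frac{D}{2|x-y|}\Big),
$$
and $f_2$ is the following central function. It equals $0$ for $|x|\leq\rho$ and for $|x|\geq\rho'$, where $\rho'>2D$. It equals $1$ for $D/2\leq|x|\leq2D$, and it is linear in $\ln|x|$ in the two remaining annuli.

Then $f=1$ on the support of $U$, and $\nabla f_1\cdot\nabla f_2=0$ almost everywhere. Hence $\int Uf^2dx=m$ and
$$
\|\nabla f\|_2^2=\frac\pi2\Big(\frac1{\ln(D/2)}+\frac1{\ln(D/2\rho)}+\frac1{\ln(\rho'/2D)}\Big).
$$
If we choose first $D$ and then $\rho'$ large enough, this expression is less than $m$, and $m\leq\eta$. The function $f$ vanishes outside the annulus $\rho<|x|<\rho'$. We repeat the construction with $\rho'$ in place of $\rho$, until there are $n$ wells. For small $\eta$ their sum is $V_2$.
\qed

\textbf{Proof of the necessity in Theorem \ref{t2}.} We have $V_1^*=V_1$ and $\int V_2^*\ln_+\frac1{|x|}dx\leq\pi\delta/2$. Substitute $V_1$ and $V_2$ into (\ref{kmw}) and (\ref{ckmw}), and let $\delta\to0$. This gives
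$$
n\leq1+2\pi c_1n,\qquad n\leq1+\pi c_2n
$$
in the first case, and
$$
n\leq1+2\pi(d_1-d_2)n,\qquad n\leq1+\pi d_2n
$$
in the second. Letting $n\to\infty$, we obtain the conditions of the theorem. The argument is the same if $1$ is replaced by any other constant. For $d_2=\frac1{2\pi}$ the last inequality already fails when $n=3$.
\qed

\textbf{Proof of the optimality in Theorems \ref{t1} and \ref{t3}.} We argue as in the proof of the sufficiency in Theorem \ref{t2}. By (\ref{cheb}) and the inequality $\ln\langle x\rangle\leq\ln_+|x|+\ln3$, estimate (\ref{rough}) with positive coefficients $\beta_1,\beta_2$ in place of $\frac1{4\pi},\frac1\pi$ implies (\ref{kmw}) with $c_1=2\beta_1$ and $c_2=\beta_2$. By the preceding proof, $\beta_1\geq\frac1{4\pi}$ and $\beta_2\geq\frac1\pi$, whatever the other two constants are.

On a surface $X$, choose an isothermal chart containing the closed unit disk, with area element $\gamma(x)dx$. The test functions for $V_1$ are supported in this disk. Hence the potential $V_1/\gamma$ on $X$ has at least $n$ negative eigenvalues, and its integral is at most $\delta$. By (\ref{cheb}), the corresponding integral in (\ref{surf}) is at most $4\pi n+C\delta$. Letting $\delta\to0$ and then $n\to\infty$, we see that $\frac1{4\pi}$ cannot be decreased in (\ref{surf}).
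\qed

\begin{thebibliography}{99}

\bibitem{ann} R. Arora, P. T. Nam, P.-T. Nguyen, Semiclassical Moser-Trudinger inequalities, arXiv:2305.01456.

\bibitem{ckmw} K. Chadan, N. N. Khuri, A. Martin, T. T. Wu, Bound states in one and two spatial dimensions, J. Math. Phys. 44 (2003), 406--422; arXiv:math-ph/0208011.

\bibitem{dehl} L. De Carli, J. Edward, S. Hudson, M. Leckband, Minimal support results for Schr\"{o}dinger equations, arXiv:1302.4335.

\bibitem{fef} C. Fefferman, The uncertainty principle, Bull. Amer. Math. Soc. 9 (1983), 129--206.

\bibitem{fl} R. L. Frank, A. Laptev, Bound on the number of negative eigenvalues of two-dimensional Schr\"{o}dinger operators on domains, Algebra i Analiz 30 (2018); arXiv:1712.03167.

\bibitem{gn} A. Grigor'yan, N. Nadirashvili, Negative eigenvalues of two-dimensional Schr\"{o}dinger operators, Arch. Ration. Mech. Anal. 217 (2015), 975--1028.

\bibitem{haj} P. Haj\l asz, Pointwise Hardy inequalities, Proc. Amer. Math. Soc. 127 (1999), 417--423.

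\bibitem{hed} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{kmw} N. N. Khuri, A. Martin, T. T. Wu, Bound states in $n$ dimensions (especially $n=1$ and $n=2$), Few-Body Systems 31 (2002), 83--89.

\bibitem{ls} A. Laptev, M. Solomyak, On spectral estimates for two-dimensional Schr\"{o}dinger operators, J. Spectr. Theory 3 (2013), 505--515.

\bibitem{mv} S. Molchanov, B. Vainberg, Bargmann type estimates of the counting function for general Schr\"{o}dinger operators, arXiv:1201.3135.

\bibitem{mos} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{nt} P.-T. Nguyen, T.-D. Tran, Semiclassical Moser-Trudinger type inequalities for orthonormal families in $R^2$, arXiv:2610.16922.

\bibitem{rs} G. Rozenblum, M. Solomyak, On spectral estimates for the Schr\"{o}dinger operators in global dimension 2, arXiv:1208.6372.

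\bibitem{sh} E. Shargorodsky, On negative eigenvalues of two-dimensional Schr\"{o}dinger operators, Proc. London Math. Soc. 108 (2014), 441--483; arXiv:1203.4833.

\bibitem{sol} M. Solomyak, Piecewise-polynomial approximation of functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schr\"{o}dinger operator, Israel J. Math. 86 (1994), 253--275.

\end{thebibliography}

\end{document}
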